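\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{The cover time of planar graphs\\ without circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jonasson and Schramm proved that a random walk on a bounded-degree planar
graph with $n$ vertices needs expected time at least $cn(\log n)^2$, and at
most $6n^2$, to visit every vertex. We give a short elementary proof. It uses
no geometric representation of the graph: planarity enters only through the
bound on the number of edges and the absence of a $K_5$ minor. The proof
also yields the optimal dependence of $c$ on the maximal degree, and the lower
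bound extends to graphs excluding any fixed minor.
\end{abstract}

\section{Introduction}

Let $X_0,X_1,\dots$ be simple random walk on a finite connected simple graph
$G=(V,E)$ with $n\ge2$ vertices. Write $T_u=\min\{k\ge0:X_k=u\}$ for the time
of the first visit to $u$. The {\em cover time} is $C=\max_u T_u$, and
$\E_v$ denotes expectation when $X_0=v$.

By two theorems of Feige \cite{Fl,Fu}, $\E_vC$ always lies between
$(1+o(1))n\log n$ and $(1+o(1))\frac4{27}n^3$; see \cite{AF} for background.
Zuckerman \cite{Z} raised the lower bound to order $n(\log n)^2$ for trees
of bounded degree. Jonasson and Schramm \cite{JS} then proved the following
theorem, with an unspecified positive function of $M$ in place of $c/M$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $G$ is a
connected planar graph with $n\ge2$ vertices and maximal degree $M$, then,
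whatever the starting vertex $v$,
\[
\frac cM\,n(\log n)^2<\E_vC<6n^2 .
\]
\end{theorem}

The square grid and the path show that neither order of growth can be
improved.

The difficulty lies in the lower bound. The plan of \cite{JS}, which we
keep, is to find polynomially many vertices at mutual effective resistance
of order $\log n$ and to apply the method of Matthews \cite{M}. In \cite{JS}
these vertices are found by extending $G$ to a triangulation, representing
it by Koebe's circle packing theorem, controlling the radii by the Ring
Lemma, and sorting the disks by size. A three-case analysis then passes from
resistances to hitting times. As noted there, the work of Kahn, Kim,
Lov\'asz and Vu \cite{KKLV} can be used to shorten this last part.

Our proof replaces all of the geometry by one extremal choice. Inside a ball
of the resistance metric we select a subset that balances size against
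energy. The currents between random points of this subset are so spread out
that, if the subset were large, paths sampled from them would form a $K_5$
minor.

The idea of replacing circle packings by flows between all pairs of vertices
is due to Biswal, Lee and Rao \cite{BLR}, who used it to bound eigenvalues;
see also Lee \cite{L} on recurrence. Our way of building a minor from random
paths is taken from Korhonen and Lokshtanov \cite{KL}; see also \cite{KS}.
Averages of absolute values of currents were estimated in a different
setting by Schild, Rao and Srivastava \cite{SRS}. The ingredient that
appears to be new is the extremal choice and the resulting bound on the
currents (Steps 1 and 2 in Section~\ref{proof}).

\medskip
It was conjectured in \cite{JS} that the factor $1/M$ in Theorem~\ref{main}
can be replaced by $1/\log(M+2)$. A remark in Section~\ref{proof} shows that
this is false, and that $1/M$ is the correct order.

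\section{Preliminaries}

For $f:V\to\RR$ and an edge $e=\{x,y\}$, put $|\nabla f|(e)=|f(x)-f(y)|$.
We write $\|\cdot\|$ for the norm of $\ell^2(E)$, and $a\wedge b$ for
$\min\{a,b\}$. The {\em Dirichlet form} is
\[
\D(f,g)=\sum_{\{x,y\}\in E}\bigl(f(x)-f(y)\bigr)\bigl(g(x)-g(y)\bigr),
\qquad \D(f)=\D(f,f),
\]
and the {\em effective resistance} $R(u,v)$ is the supremum of
$(f(u)-f(v))^2/\D(f)$ over nonconstant $f$.

Fix a vertex $o$. Since $\D$ is an inner product on the functions vanishing
at $o$, each $u\in V$ has a {\em Green function} $g_u$, determined by
$g_u(o)=0$ and
\begin{equation}\label{green}
\D(g_u,f)=f(u)-f(o)\qquad\hbox{for all } f:V\to\RR .
\end{equation}
Thus $g_o=0$ and $g_u(x)=\D(g_u,g_x)=g_x(u)$, and Cauchy--Schwarz gives
$R(u,v)=\D(g_u-g_v)$. If $\psi$ is nondecreasing and $1$-Lipschitz with
$\psi(0)=0$, then comparing edge by edge gives
$\D(\psi\circ g_u)\le\D(g_u,\psi\circ g_u)=\psi(g_u(u))$. In particular,
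for $0\le a\le b$,
\begin{equation}\label{trunc}
\D(g_u\wedge b)\le b,\qquad \D(g_u\wedge b-g_u\wedge a)\le b-a .
\end{equation}

For $u\ne v$, send $|\nabla(g_u-g_v)|(e)$ units along each edge $e$, in the
direction in which $g_u-g_v$ decreases. By (\ref{green}), applied to
indicators of vertices, this is a unit flow from $u$ to $v$. It has no
directed cycle, so it is an average of unit flows along paths. Hence there
is a random path from $u$ to $v$ that contains each edge $e$ with
probability $|\nabla(g_u-g_v)|(e)$. We call it a {\em current path}. For
$u=v$, the current path is a single vertex.

Now let $H(u,v)=\E_uT_v$, let $\pi(u)=\deg(u)/(2|E|)$, and put
$\phi(v)=\sum_u\pi(u)H(u,v)\ge0$. We use two standard identities, from
\cite{CRRST} and \cite{TW} respectively (see also \cite[Section 3]{KKLV}):
\begin{equation}\label{hit}
H(u,v)+H(v,u)=2|E|R(u,v),\qquad H(u,v)-H(v,u)=\phi(v)-\phi(u).
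\end{equation}
Averaging the second over $u$ with weights $\pi(u)$ shows that, for every
$v$,
\begin{equation}\label{target}
\sum_u\pi(u)\phi(u)=\sum_u\pi(u)H(v,u)\le\E_vC .
\end{equation}

The next lemma is Matthews' argument \cite{M}, in a form close to
\cite[Lemma 3.2]{KKLV}.

\begin{lemma}\label{matthews}
Let $S\subset V$ be nonempty, and suppose that $R(u,w)\ge\rho\ge0$ for all
distinct $u,w\in S$. Then, for every $v\in V$,
\[
2\,\E_vC\ge|E|\,\rho\log|S|-\max_{u\in S}\phi(u).
\]
\end{lemma}

\noindent{\em Proof.}
List $S$ as $w_1,\dots,w_m$ in uniformly random order, independently of the
walk. Let $C_k=\max_{i\le k}T_{w_i}$ and $L_k=X_{C_k}$. The order and the
walk up to time $C_{k-1}$ determine $L_k$: it is $L_{k-1}$ if $w_k$ has
already been visited, and $w_k$ otherwise. By symmetry, the second case has
probability $1/k$. The strong Markov property and (\ref{hit}) give
\[
2\,\E_v(C_k-C_{k-1})=2\,\E_vH(L_{k-1},L_k)
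\ge\frac{2|E|\rho}k+\E_v\bigl(\phi(L_k)-\phi(L_{k-1})\bigr).
\]
Sum over $2\le k\le m$. The last terms telescope, and
$\sum_{k=2}^m2/k\ge\log m$. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

The upper bound is the classical spanning tree argument \cite{AKLLR}.
Euler's formula gives $|E|<3n$. Adjacent vertices have $R\le1$, so by
(\ref{hit}) the expected time to go from one to the other and back is at most
$2|E|$. Visiting the vertices in the order of a tour around a spanning tree,
we get $\E_vC\le2|E|(n-1)<6n^2$.

The lower bound comes from an estimate on the volume of resistance balls.

\begin{lemma}\label{ball}
There is an absolute constant $\lambda>0$ such that, in a connected planar
graph of maximal degree $M$, every vertex $o$ and every $\rho\ge0$ satisfy
\[
\bigl|\{u\in V:R(o,u)\le\rho\}\bigr|\le100\,e^{\lambda M\rho}.
\]
\end{lemma}

\noindent{\em Proof of Theorem \ref{main} from Lemma \ref{ball}.}
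Put $\tau=\E_vC$. Since $\pi(u)>1/(6n)$ for all $u$, (\ref{target}) gives
$\sum_u\phi(u)\le6n\tau$. So the set $U=\{u:\phi(u)\le12\tau\}$ has at least
$n/2$ elements.

Let $\rho=(\log n)/(2\lambda M)$, and let $S$ be a maximal subset of $U$
whose points are at mutual resistance greater than $\rho$. The balls of
radius $\rho$ around the points of $S$ cover $U$, and each has at most
$100\sqrt n$ vertices. Hence $|S|\ge\sqrt n/200$, which is at least
$n^{1/4}$ when $n\ge200^4$. As $|E|\ge n/2$, Lemma~\ref{matthews} now gives
\[
14\,\tau\ge|E|\,\rho\log|S|\ge\frac{n(\log n)^2}{16\lambda M}.
\]
For $n<200^4$, the bound $\tau\ge n-1$ suffices if $c$ is small enough. \qed

\noindent{\bf Remark.}
The factor $1/M$ is optimal. Replace each edge of the $k\times k$ grid by $m$
disjoint paths of length two, so that $M=4m$ for $k\ge3$. Resistances in the
grid are $O(\log k)$, and the replacement multiplies them by $2/m$. Every new
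vertex is adjacent to an old one, so all resistances in the new graph are
$O(1+(\log n)/M)$. Matthews' upper bound $\E_vC\le(1+\log n)\max H$
\cite{M} and (\ref{hit}) yield
\[
\E_vC=O\bigl(n\log n+n(\log n)^2/M\bigr),
\]
with an absolute implied constant. Now fix $m$ and let $k\to\infty$.

\bigskip
\noindent{\em Proof of Lemma \ref{ball}.}
Let $W=\{u:R(o,u)\le\rho\}$ and $\delta=1/(10^5M)$. Take Green functions
with respect to $o$, so that $\D(g_u)\le\rho$ for $u\in W$. For nonempty
$A\subset W$, put $g_A=|A|^{-1}\sum_{u\in A}g_u$. By convexity,
$0\le\D(g_A)\le\rho$. Fix a nonempty $A\subset W$ that maximizes
\[
|A|\,4^{\D(g_A)/\delta}.
\]
Comparing $A$ with $W$ gives $|W|\le|A|\,4^{\rho/\delta}$. It is therefore
enough to prove that $|A|\le100$.

From now on, $u$ and $w$ are independent uniformly random points of $A$, and
\[
t:=\D(g_A)=\E\,g_u(w).
\]

\medskip\noindent{\bf Step 1:} for all $x\in V$ and $s\ge0$,
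\begin{equation}\label{tail}
\PP\bigl(g_u(x)\ge t+s\bigr)\le4^{-s/\delta}.
\end{equation}
Since $g_u(x)=g_x(u)$, the probability is $|B|/|A|$, where
$B=\{y\in A:g_x(y)\ge t+s\}$. We may assume that $B$ is nonempty. The
function $f=g_x\wedge(t+s)$ equals $t+s$ on $B$ and $0$ at $o$. So
$\D(g_B,f)=t+s$ by (\ref{green}), while $\D(f)\le t+s$ by (\ref{trunc}).
Therefore
\[
0\le\D(g_B-f)\le\D(g_B)-(t+s).
\]
The choice of $A$ now gives $|B|\,4^{(t+s)/\delta}\le|A|\,4^{t/\delta}$,
which is (\ref{tail}).

\medskip\noindent{\bf Step 2:} the function
$p(e):=\E\,|\nabla(g_u-g_w)|(e)$ satisfies $\|p\|^2\le72\,\delta$.

Cut $g_u$ at the heights $t,\,t+\delta,\,t+2\delta,\dots$, and write
$g_u-g_A=\ell_u+\sum_{j\ge0}f_{u,j}$, where
\[
\ell_u=g_u\wedge t-g_A,\qquad
f_{u,j}=g_u\wedge\bigl(t+(j+1)\delta\bigr)-g_u\wedge(t+j\delta).
\]
By (\ref{tail}), the probability that $f_{u,j}$ is nonzero at one or both
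ends of a given edge is at most $2\cdot4^{-j}$. Applying Cauchy--Schwarz on
each edge, and then (\ref{trunc}), we get
\[
\bigl\|\,\E|\nabla f_{u,j}|\,\bigr\|^2
\le2\cdot4^{-j}\,\E\,\D(f_{u,j})\le2\cdot4^{-j}\delta .
\]
For $\ell_u$, we expand the square using (\ref{green}) and (\ref{trunc}),
and then use $t=\E\,g_u(w)$ and (\ref{tail}) with $x=w$:
\begin{align*}
\bigl\|\,\E|\nabla\ell_u|\,\bigr\|^2\le\E\,\D(\ell_u)
&\le2t-2\,\E\bigl(g_u(w)\wedge t\bigr)\\
&=2\,\E\bigl(g_u(w)-t\bigr)^+
\le2\int_0^\infty4^{-s/\delta}\,ds\le2\delta .
\end{align*}
The triangle inequality completes the step:
\[
\|p\|\le2\,\bigl\|\,\E|\nabla(g_u-g_A)|\,\bigr\|
\le2\sqrt{2\delta}\,\Bigl(1+\sum_{j\ge0}2^{-j}\Bigr)=6\sqrt{2\delta}.
\]

\medskip\noindent{\bf Step 3:} $|A|\le100$.

Choose independent uniform points $u_{ij}\in A$, with labels
$(i,j)\in\{1,\dots,5\}^2$. Given these points, choose independent current
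paths $\alpha_{ij}$ from $u_{ii}$ to $u_{ij}$ for $i\ne j$, and $\beta_{ij}$
from $u_{ij}$ to $u_{ji}$ for $i<j$. There are $30$ paths, and each contains
a given edge $e$ with probability $p(e)$. Call two of them {\em unrelated}
if their ends carry four different labels. Two unrelated paths are
independent.

Some two unrelated paths must share a vertex. Otherwise the five connected
subgraphs $G_i=\bigcup_{j\ne i}\alpha_{ij}$ are pairwise disjoint, the ten
paths $\beta_{ij}$ are pairwise disjoint, and $\beta_{ij}$ runs from $G_i$
to $G_j$ without meeting the other three subgraphs. Shortening each
$\beta_{ij}$ to a minimal subpath from $G_i$ to $G_j$ then exhibits a $K_5$
minor, which a planar graph cannot have.

The probability that at least one of the $30$ paths is a single vertex is at
most $30/|A|$. The probability that two given unrelated paths both have edges
and share a vertex is at most
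\[
\sum_{x\in V}\Bigl(\sum_{e\ni x}p(e)\Bigr)^2
\le M\sum_{x\in V}\sum_{e\ni x}p(e)^2=2M\|p\|^2\le144M\delta ,
\]
by Step 2. Consequently,
\[
1\le\frac{30}{|A|}+\binom{30}2\cdot144M\delta\le\frac{30}{|A|}+0.7,
\]
so $|A|\le100$. The lemma follows, with $\lambda=10^5\log4$. \qed

\noindent{\bf Remark.}
Steps 1 and 2 hold in every connected graph and for every $\delta>0$. If $G$
has no $K_h$ minor, run Step 3 with $h$ in place of $5$. There are then
$N=3\binom h2$ paths, and the choice $\delta=1/(144N^2M)$ gives $|A|\le2N$.
By Mader's theorem (see \cite{D}), $|E|/n$ is bounded in terms of $h$, and
this replaces the inequality $|E|<3n$. Hence the lower bound of
Theorem~\ref{main} holds for all connected graphs with no $K_h$ minor, with
$c$ depending only on $h$.

\end{document}
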